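\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eu}{\mathrm e}
\newcommand{\MI}{\mathrm{I}}

\title{Almost Non-Adaptive Prophet Inequalities\\
for Arbitrary Downward-Closed Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An almost non-adaptive algorithm fixes its thresholds and a stricter
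feasibility constraint in advance, and then accepts greedily. Kalantarzadeh
and Pashkovich showed that such algorithms attain the optimal ratio $\frac12$
for a matroid, and the ratio $\frac1{q+1}$ for an intersection of $q$
matroids.

We show that almost non-adaptive algorithms are nearly as powerful as adaptive
ones for \emph{every} downward-closed constraint. If some online algorithm
obtains an $\alpha$ fraction of the ex-ante relaxation, then an almost
non-adaptive algorithm obtains an
$\Omega\bigl(\alpha\log\log(8/\alpha)/\log(8/\alpha)\bigr)$ fraction in every
arrival order. The original algorithm needs to succeed in only one order, and
under this hypothesis the loss is optimal. In particular, every
constant-factor ex-ante prophet inequality has an almost non-adaptive
counterpart.

We also obtain two results for the prophet benchmark. For arbitrary
constraints on $n$ elements, one fixed threshold and a stricter constraint
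give the optimal ratio $\Omega(\log\log n/\log^2 n)$. For intersections of $q$
unit-capacity partition matroids, an almost non-adaptive algorithm has ratio
$\Omega(\log q/(q\log\log q))$. This improves asymptotically on
$\frac1{q+1}$, and no online algorithm can improve it by more than a factor
$O(\log\log q)$. All three results come from one pruning procedure, which
either finds a good stricter constraint or gives every feasible set a short
description.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a prophet inequality problem, elements with independent random values are
presented one at a time. An algorithm that knows the distributions must accept
or reject each element on arrival, and the accepted set must belong to a
downward-closed family $\cF\subseteq 2^U$. Its value is compared with that of
a prophet who chooses the best feasible set in hindsight. When only one
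element may be accepted, the optimal ratio is $\frac12$~\cite{KS}, and
Samuel-Cahn~\cite{SC} attained it with a threshold chosen before the first
arrival.

For richer constraints, the natural algorithms revise their thresholds as they
go. This is true of the $\frac12$-approximations for matroids of Kleinberg and
Weinberg~\cite{KW} and, for the ex-ante relaxation, of Lee and
Singla~\cite{LS}. Feldman, Svensson, and Zenklusen~\cite{FSZ} proved that
fixed thresholds alone give no constant ratio for matroids. One remedy, due to
Chawla, Hartline, Malec, and Sivan~\cite{CHMS}, is to fix a stricter family
$\cG\subseteq\cF$ along with the thresholds. Such algorithms are called
\emph{constrained} or \emph{almost non-adaptive}. They correspond to selling
at posted prices that never change.

Almost non-adaptive algorithms have so far been designed one class of
constraints at a time. The greedy online contention resolution schemes (OCRSs)
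of~\cite{FSZ} cover matroids, matchings, knapsacks, and their intersections.
Kalantarzadeh and Pashkovich~\cite{KP} decomposed a matroid into minors and
obtained the optimal ratio $\frac12$, as well as $\frac1{q+1}$ for
intersections of $q$ matroids. Abdi, Banihashem, Hajiaghayi, and
Mittal~\cite{ABHM} obtained $\frac12$ for a matroid against an adversary who
sees all values. Kalantarzadeh and Pashkovich single out as a central open
question how much power a fixed feasibility restriction provides.

Two settings make this question concrete. The first is that of arbitrary
downward-closed constraints on $n$ elements. Following work of
Rubinstein~\cite{Rub} and of Rubinstein and Singla~\cite{RS},
Zhang~\cite{Zhang} showed that the optimal ratio is
$\Theta(\log\log n/\log^2n)$. His algorithm is adaptive.

The second is matroid intersection. Correa, Cristi, Fielbaum, Pollner, and
Weinberg~\cite{CCFPW} obtained $\frac1{q+1}$ for $q$ unit-capacity partition
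matroids, and MacRury, Nuti, and Vondr\'ak~\cite{MNV} studied the more general
class of matchoids. Improving on~\cite{KW,SVW}, Fotakis, Platanos, and
Tolias~\cite{FPT} showed that no algorithm has ratio better than
$O(\log q/q)$, even for unit-capacity partition matroids. These works leave
open whether any algorithm has ratio $\omega(1/q)$.

\subsection{Our results and techniques}

Our main result applies to every downward-closed constraint. For
$\alpha\in(0,1]$, put
\begin{equation}
\label{eq:g}
\ell(\alpha):=\ln\frac8\alpha,
\qquad
g(\alpha):=\frac{\ln(2\ell(\alpha))}{20\,\ell(\alpha)}.
\end{equation}
Consider a Bernoulli instance, in which element $e$ has value $v_e$ with
probability $x_e$ and value zero otherwise. Suppose that some online algorithm
obtains $\alpha\sum_ex_ev_e$ when the elements arrive in increasing order of
$v_e$. We show in Theorem~\ref{thm:main} that an almost non-adaptive algorithm
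then satisfies
\[
\E[\ALG]\geq\alpha\,g(\alpha)\sum_{e\in U}x_ev_e
\]
in every arrival order. The factor $g(\alpha)$ is optimal up to a constant
(Proposition~\ref{prop:tight}). Consequently, a class of constraints has a
constant-factor ex-ante prophet inequality if and only if it has an almost
non-adaptive, order-oblivious one (Corollary~\ref{cor:exante}).

The algorithm is short. Call a feasible set $I$ \emph{poor} if the value of
$I$, plus the expected value of the elements that can still be added to $I$,
is at most a target $\gamma$. We delete a poor set together with all its
supersets, and repeat. If anything survives, greedy selection in the surviving
family earns at least $\gamma/2$.

The work lies in showing that something survives. Suppose that everything is
deleted. Then each feasible set $S$ was deleted because of a poor subset
$J(S)$, its \emph{fingerprint}, and the rest of $S$ lies among the elements
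that could then be added to $J(S)$, its \emph{container}. The fingerprint does
not change when other elements of $S$ are removed. This stability lets us
bound what an online algorithm can collect from each scale of values.

The same procedure handles the two settings above. For arbitrary constraints
of rank $r$, it gives the ratio
\[
\Omega\Bigl(\frac{\log\log n}{\log n\,\log(2r)}\Bigr)
\]
with one common threshold (Theorem~\ref{thm:general}). By~\cite{Zhang}, this
is optimal in terms of $n$, even among adaptive algorithms.

For $q$ unit-capacity partition matroids, the procedure gives the ratio
\[
\Omega\Bigl(\frac{\log q}{q\log\log q}\Bigr)
\]
(Theorem~\ref{thm:hypergraph}). Here we cut the prophet's solution into blocks
of high entropy and recombine blocks from different solutions. Keeping the
blocks compatible costs little entropy, so the recombined solution cannot have
a small fingerprint. Table~\ref{tab:results} summarizes the results.

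\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|p{0.23\textwidth}|p{0.19\textwidth}|p{0.22\textwidth}|p{0.24\textwidth}|}
\hline
\textbf{Constraint, benchmark} & \textbf{Earlier guarantee} &
\textbf{Almost non-adaptive (this work)} & \textbf{Impossibility}\\
\hline
Arbitrary, ex-ante &
$\alpha$ (assumed, adaptive, one order) &
$\alpha g(\alpha)$ &
$O(\alpha g(\alpha))$ (this work)\\
\hline
Arbitrary, prophet &
$\Omega\bigl(\frac{\log\log n}{\log^2n}\bigr)$, adaptive~\cite{Zhang} &
$\Omega\bigl(\frac{\log\log n}{\log^2n}\bigr)$ &
$O\bigl(\frac{\log\log n}{\log^2n}\bigr)$~\cite{Zhang}\\
\hline
$q$ unit-capacity partition matroids, prophet &
$\frac1{q+1}$~\cite{CCFPW,KP} &
$\Omega\bigl(\frac{\log q}{q\log\log q}\bigr)$ &
$O\bigl(\frac{\log q}{q}\bigr)$~\cite{FPT}\\
\hline
\end{tabular}
\caption{Guarantees as fractions of the benchmark. The impossibility results
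apply to all online algorithms under adversarial order.}
\label{tab:results}
\end{table}

\subsection{Comparison with related work and computational aspects}

The closest earlier work is~\cite{KP}. The analysis there balances the
thresholds paid by accepted elements against the surplus of the elements they
block, and Lemma~\ref{lem:greedy} uses the same accounting. The difference
lies in how the stricter family is found. Their construction relies on matroid
minors, gives sharp constants, and runs in polynomial time. Ours uses no
structure and loses constants.

Several tools come from other areas. Fingerprints and containers originate in
the container method~\cite{KlWi,BMS,ST}. The stability property is that of
stable sample compression~\cite{BHMZ}, and the families surviving our
procedure resemble the pseudo-cubes of multiclass
learning~\cite{DS,BCDMY,HMMS}. The exponential moment with a logarithmic base
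in Section~\ref{sec:arbitrary} parallels the one in~\cite{Zhang}. The
stationary matchings of Section~\ref{sec:hypergraph} are a variant of the
stationary OCRSs of Aminian, Niazadeh, and Nuti~\cite{ANN}.
Lemma~\ref{lem:decouple} is an entropy form of the random-partition proof of
Bollob\'as-type inequalities~\cite{Bol,Tuza}.

Our results concern existence, and the pruning procedure may take exponential
time. For partition matroids some inefficiency is unavoidable: unless
$\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm has ratio
$\omega(1/q)$, even for deterministic values~\cite{LST}.

We leave three questions open. We do not obtain the ratio $\omega(1/q)$ for
intersections of arbitrary matroids. For partition matroids, a gap of
$\log\log q$ remains. Finally, we do not know whether Theorem~\ref{thm:main}
holds against an adversary who sees all values in advance.

\subsection{Organization of the paper}

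Section~\ref{sec:preliminaries} fixes the model. Section~\ref{sec:pruning}
describes the pruning procedure. Section~\ref{sec:arbitrary} treats arbitrary
constraints, and Section~\ref{sec:hypergraph} treats partition matroids. The
last two sections can be read independently.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Online Model and Almost Non-Adaptive Algorithms}

Let $U$ be a set of $n$ elements, and let $\cF\subseteq2^U$ be a
downward-closed family containing all singletons. Its \emph{rank} is the
largest size of a member. The values $X_e$ are independent and nonnegative,
with finite means. For a vector $a$, we write $a(S):=\sum_{e\in S}a_e$. The
prophet benchmark is
\[
\OPT:=\E\Bigl[\max_{S\in\cF}X(S)\Bigr],
\]
which we assume to be positive.

\begin{definition}[Almost non-adaptive algorithm]
An \emph{almost non-adaptive algorithm} is given by thresholds
$\tau_e\in[0,\infty]$ and a nonempty downward-closed family $\cG\subseteq\cF$.
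An element is \emph{active} if $X_e\geq\tau_e$, where equality may be resolved
by an independent coin of fixed bias. Starting from $I=\emptyset$, the
algorithm adds an arriving element $e$ to $I$ whenever $e$ is active and
$I\cup\{e\}\in\cG$.
\end{definition}

Our thresholds and families never depend on the arrival order. When we say
that a guarantee holds \emph{in every order}, we allow the adversary to choose
each arrival after seeing the values of all earlier arrivals. An
\emph{almighty} adversary sees all values before choosing the order. To
\emph{discard} an element is to give it threshold $\infty$ and remove it
from $U$.

\subsection{Bernoulli Instances and the Ex-Ante Relaxation}

A \emph{Bernoulli instance} is a pair $(x,v)$ with $x\in(0,1]^U$ and
$v\in\mathbb R_{>0}^U$. Each element $e$ is independently active with
probability $x_e$, and its value is $v_e$ if it is active and zero otherwise.
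We write $Q$ for the random set of active elements, and put
\[
y_e:=x_ev_e,\qquad W:=y(U).
\]
For general distributions, we say that a choice of thresholds \emph{realizes}
$(x,v)$ if each $e$ is active with probability $x_e$ and
$\E[X_e\mid e\text{ is active}]\geq v_e$.

For $z\in[0,1]$, let $R_e(z)$ be the contribution to $\E[X_e]$ of the top
$z$-quantile of $X_e$. This function is concave and non-decreasing, with
$R_e(0)=0$. For a compact set $\mathcal P\subseteq[0,1]^U$, the \emph{ex-ante
value} is $\max_{x\in\mathcal P}\sum_eR_e(x_e)$. If $\mathcal P$ contains the
convex hull of the feasible sets, this value is at least $\OPT$, as one sees
by taking $x$ to be the prophet's selection probabilities.

\subsection{Entropy}

We write $H$ for entropy and $\MI(\cdot\,;\cdot)$ for mutual information, with
natural logarithms. Besides the chain rule and data processing, we use two
consequences of the nonnegativity of relative entropy. First, $\MI(Y;Z)$ is at
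most the expected relative entropy of the law of $Z$ given $Y$ with respect to
any fixed law. Second, if $D$ is a random subset of a fixed set $C$ and
$w\in\mathbb R_{>0}^C$, then
\begin{equation}
\label{eq:gibbs}
H(D)+\E\sum_{e\in D}\ln w_e\leq\ln\prod_{e\in C}(1+w_e)\leq w(C).
\end{equation}

\section{The Pruning Procedure}
\label{sec:pruning}

For a downward-closed family $\cG$ and a set $I\in\cG$, let
\[
A_\cG(I):=\{e\in U\setminus I:I\cup\{e\}\in\cG\}
\]
be the set of elements that can be added to $I$.

\begin{definition}[Rich family]
Let $a,b\in\mathbb R_{\geq0}^U$ and $\gamma\geq0$. A nonempty downward-closed
family $\cG\subseteq\cF$ is \emph{$(a,b,\gamma)$-rich} if
\[
a(I)+b(A_\cG(I))>\gamma\qquad\text{for every }I\in\cG.
\]
\end{definition}

\begin{lemma}[Greedy guarantee for rich families]
\label{lem:greedy}
Suppose that the thresholds realize $(x,v)$ and that $\cG$ is
$(v,y,\gamma)$-rich. Then the corresponding almost non-adaptive algorithm
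satisfies $\E[\ALG]\geq\gamma/2$ in every order.
\end{lemma}

\begin{proof}
Let $I$ be the final accepted set, and let $\sigma_e$ be the probability that
$e$ can be added at the moment it arrives. That event is independent of $X_e$
and of the coin of $e$. Hence
\[
\E[\ALG]\geq\sum_{e\in U}\sigma_ey_e=\E[v(I)].
\]
Since $\cG$ is downward-closed, every element of $A_\cG(I)$ could be added
when it arrived. Thus $\sigma_e\geq\Pr[e\in A_\cG(I)]$, and so
$\E[\ALG]\geq\E[y(A_\cG(I))]$. Adding the two bounds proves the lemma.
\end{proof}

We search for a rich family by deleting the sets that violate the definition.

\begin{algorithm}[H]
\caption{\textsc{Prune}$(\cF,a,b,\gamma)$}
\begin{algorithmic}[1]
\State $\cG\gets\cF$
\While{some $I\in\cG$ satisfies $a(I)+b(A_\cG(I))\leq\gamma$}
\State Choose such a set $I$ and record $C(I)\gets A_\cG(I)$
\State Delete $I$ and all its supersets from $\cG$
\EndWhile
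\State \Return $\cG$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Stable fingerprints]
\label{lem:prune}
Suppose that $\cF$ has no $(a,b,\gamma)$-rich subfamily. Then every $S\in\cF$
can be assigned a \emph{fingerprint} $J(S)$, and every fingerprint $J$ a
\emph{container} $C(J)\subseteq U$, such that
\begin{enumerate}
\item[\textup{(i)}] $J(S)\subseteq S\subseteq J(S)\cup C(J(S))$;
\item[\textup{(ii)}] $a(J(S))+b(C(J(S)))\leq\gamma$;
\item[\textup{(iii)}] $J(S')=J(S)$ whenever $J(S)\subseteq S'\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\cG$ remains downward-closed throughout \textsc{Prune}. A nonempty
output would be rich, so every set is deleted. Consider the iteration that
deletes $S$, and let $J(S)$ be the set chosen in it. No set is chosen twice,
so $C(J(S))$ is well defined, and (ii) holds.

At the start of this iteration, $\cG$ contains $S$ and all its subsets. In
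particular, it contains $J(S)\cup\{e\}$ for every $e\in S$, which gives~(i).
It also contains every $S'$ with $J(S)\subseteq S'\subseteq S$. Such a set is
deleted in the same iteration, which gives~(iii).
\end{proof}

\section{Almost Non-Adaptive Algorithms for Arbitrary Constraints}
\label{sec:arbitrary}

Fix a Bernoulli instance $(x,v)$. For an integer $c$, let
\[
U_c:=\{e\in U:2^c\leq v_e<2^{c+1}\},
\]
and let $U_{<c}$ and $U_{\geq c}$ be the corresponding unions of classes.

\begin{definition}[Layered selection]
A random set $S\in\cF$ with $S\subseteq Q$ is a \emph{layered selection} if,
for every $c$, the set $S\cap U_{<c}$ is independent of $Q\cap U_{\geq c}$.
\end{definition}

If the elements arrive in non-decreasing order of $v_e$, the active elements
accepted by any online algorithm form a layered selection. If all the $v_e$
are equal, so does the prophet's solution.

\subsection{Bounding a Layered Selection}

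The container of a random set $S$ depends on $Q$, so it may hold unusually
many active elements. The next lemma bounds this effect in one class. Its
point is that fingerprint elements of lower classes cost nothing.

\begin{lemma}
\label{lem:class}
Let $J(\cdot)$ and $C(\cdot)$ satisfy \textup{(i)} and \textup{(iii)} of
Lemma~\ref{lem:prune}. Let $S$ be a layered selection, and write $J=J(S)$ and
$C=C(J)$. For every $c$, every $\lambda\in(0,1]$, and every $\theta>1$,
\[
\E|(S\setminus J)\cap U_c|\,\ln\theta
\leq
\E|J\cap U_{\geq c}|\,\ln\frac1\lambda
+(\theta-1)\,\E[x(C\cap U_c)]
+\lambda\,x(U_{\geq c}).
\]
\end{lemma}

\begin{proof}
Let $L:=S\cap U_{<c}$. For each $K\subseteq U_{\geq c}$ with $L\cup K\in\cF$,
define
\[
D_K:=\bigl(C(J(L\cup K))\cap U_c\bigr)\setminus K.
\]
Summing over these sets $K$, put
\[
Z:=\sum_K\mathbf 1[K\subseteq Q]\;\lambda^{|K|}\,
\theta^{|Q\cap D_K|}\exp\bigl(-(\theta-1)x(D_K)\bigr).
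\]
Conditioning on $L$ fixes the sets $D_K$ and does not change the law of
$Q\cap U_{\geq c}$. The sets $K$ and $D_K$ are disjoint, and
\[
\E\bigl[\theta^{|Q\cap D_K|}\bigm|L\bigr]
=\prod_{e\in D_K}\bigl(1+(\theta-1)x_e\bigr)
\leq\exp\bigl((\theta-1)x(D_K)\bigr).
\]
Therefore
\[
\E[Z\mid L]\leq\sum_{K\subseteq U_{\geq c}}\prod_{e\in K}\lambda x_e
\leq\exp\bigl(\lambda\,x(U_{\geq c})\bigr),
\]
and Jensen's inequality gives $\E[\ln Z]\leq\lambda\,x(U_{\geq c})$.

Now consider the term with $K=J\cap U_{\geq c}$. Since
$J\subseteq L\cup K\subseteq S$, property~(iii) gives $J(L\cup K)=J$. Hence
$D_K\subseteq C\cap U_c$, and by~(i),
$(S\setminus J)\cap U_c\subseteq Q\cap D_K$. Keeping only this term,
\[
\ln Z\geq
|(S\setminus J)\cap U_c|\ln\theta
-|J\cap U_{\geq c}|\ln\frac1\lambda
-(\theta-1)x(C\cap U_c).
\]
Taking expectations completes the proof.
\end{proof}

\subsection{The Ex-Ante Guarantee}

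Recall the functions $\ell$ and $g$ from~\eqref{eq:g}.

\begin{theorem}
\label{thm:main}
Let $\cF$ be downward-closed, let $(x,v)$ be a Bernoulli instance, and let
$\alpha\in(0,1]$. Suppose that some layered selection $S$ satisfies
$\E[v(S)]\geq\alpha W$. Then there is a downward-closed family
$\cG\subseteq\cF$ such that, for any thresholds realizing $(x,v)$, the
corresponding almost non-adaptive algorithm satisfies
\[
\E[\ALG]\geq\alpha\,g(\alpha)\,W
\]
in every order.
\end{theorem}

\begin{proof}
Write $\ell=\ell(\alpha)$, so that $\ell>\ln(2\ell)>1$, and let
$\gamma:=2\alpha g(\alpha)W$. By Lemma~\ref{lem:greedy}, it suffices to find a
$(v,y,\gamma)$-rich family. Suppose that there is none. Take the fingerprints
of Lemma~\ref{lem:prune}, and write $J=J(S)$ and $C=C(J)$.

Apply Lemma~\ref{lem:class} with $\lambda=\alpha/8$ and $\theta=2\ell$,
multiply by $2^c$, and sum over the nonempty classes. An element $e\in U_c$
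has $v_e/2\leq2^c\leq v_e$, and the sum of $2^{c'}$ over all $c'\leq c$ is at
most $2v_e$. We obtain
\[
\frac{\ln(2\ell)}2\,\E[v(S\setminus J)]
\leq2\ell\,\E[v(J)]+2\ell\,\E[y(C)]+2\lambda W
\leq2\ell\gamma+\frac{\alpha W}4,
\]
where the last step uses~(ii). Since also $v(J)\leq\gamma$,
\[
\E[v(S)]
\leq\gamma+\frac{4\ell\gamma+\alpha W/2}{\ln(2\ell)}
<\frac{5\ell\gamma}{\ln(2\ell)}+\frac{\alpha W}2
=\alpha W.
\]
This contradicts the hypothesis.
\end{proof}

\begin{corollary}
\label{cor:exante}
Let $\mathcal P\subseteq[0,1]^U$ be compact. Suppose that, for all
$x\in\mathcal P$ and $v\in\mathbb R_{\geq0}^U$, some online algorithm obtains
$\alpha\sum_ex_ev_e$ on the corresponding Bernoulli values when the elements
arrive in non-decreasing order of $v_e$. Then, for arbitrary independent
distributions, an almost non-adaptive algorithm obtains an $\alpha g(\alpha)$
fraction of the ex-ante value in every order.
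\end{corollary}

\begin{proof}
Let $x\in\mathcal P$ attain the ex-ante value. Discard the elements with
$R_e(x_e)=0$, and put $v_e:=R_e(x_e)/x_e$ for the others. The thresholds at
the top $x_e$-quantiles realize $(x,v)$, and $W$ is the ex-ante value. The
hypothesis, with value zero on the discarded elements, provides a layered
selection of expected value at least $\alpha W$. Apply
Theorem~\ref{thm:main}.
\end{proof}

The hypothesis holds, for example, whenever $\mathcal P$ has an
$\alpha$-selectable OCRS. The scheme may be adaptive and may know the order in
advance.

\begin{proposition}[Optimality of the loss]
\label{prop:tight}
There are instances satisfying the hypothesis of Theorem~\ref{thm:main}, with
$\alpha$ arbitrarily small, on which every online algorithm obtains
$O(\alpha g(\alpha)W)$ in a certain fixed order.
\end{proposition}

\begin{proof}
Let $U$ consist of the non-root nodes of the complete $d$-ary tree of depth
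$d$. A set is feasible if it lies on one root-to-leaf path. A node at depth
$j$ has $x_e=1/d$ and $v_e=1+j/d$. Thus $\ln W=\Theta(d\log d)$.

In non-decreasing order of value, the tree arrives from the top down. An
algorithm can walk down the tree, accepting the first active child of its
current node, or moving to an arbitrary child if none is active. It accepts at
each level with probability at least $1-1/\eu$. Hence the hypothesis holds
with $\alpha=d/(2W)$. Here $g(\alpha)=\Theta(1/d)$, so
$\alpha g(\alpha)W=\Theta(1)$.

Now let the tree arrive from the bottom up. After its first acceptance, an
algorithm can accept only ancestors of that node. Its expected value is
therefore at most $2+2(d-1)/d\leq4$.
\end{proof}

\subsection{The Prophet Benchmark}

We first treat equal values, and then choose a scale as in~\cite{Rub}.

\begin{lemma}
\label{lem:binary}
Let $v_e=1$ for all $e$, and let $m$ be the expected size of a largest
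feasible subset of $Q$. Some almost non-adaptive algorithm accepts at least
$g(1/n)\,m$ elements in expectation in every order. Some almost non-adaptive
algorithm accepts $\Omega(m/\ln(n+1))$ elements in expectation against an
almighty adversary.
\end{lemma}

\begin{proof}
A largest feasible subset $S$ of $Q$ is a layered selection, and
$W\geq m\geq\max_ex_e\geq W/n$. Since $g$ is increasing, the first claim
follows from Theorem~\ref{thm:main} with $\alpha=m/W$.

For the second claim, suppose first that $m\leq4$. Accepting only the first
active element then gives $\Pr[Q\neq\emptyset]\geq1-\eu^{-m}\geq m/5$.

Now let $m>4$, $s:=\ln(n+1)$, and $\gamma:=m/4$. If there were no
$(s\mathbf 1,x,\gamma)$-rich family, Lemmas~\ref{lem:prune}
and~\ref{lem:class}, with $\lambda=1/(n+1)$ and $\theta=\eu$, would give
\[
m\leq(s+1)\E|J|+2\E[x(C)]+1\leq3\gamma+1<m.
\]
So there is such a family $\cG$. Whatever the order, the final accepted set
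$I$ satisfies $A_\cG(I)\cap Q=\emptyset$. At most
$(n+1)^{\gamma/(4s)}=\eu^{\gamma/4}$ sets $I\in\cG$ have size at most
$\gamma/(4s)$. Each of them has $x(A_\cG(I))>3\gamma/4$, so $Q$ misses
$A_\cG(I)$ with probability at most $\eu^{-3\gamma/4}$. Thus, with probability
at least $1-\eu^{-\gamma/2}\geq1-\eu^{-1/2}$, every order leads to more than
$m/(16s)$ acceptances.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $\cF$ be a downward-closed family of rank $r$ on $n\geq3$ elements, with
arbitrary independent values. There is an almost non-adaptive algorithm with
one common threshold such that, in every order,
\[
\E[\ALG]\geq\Omega\Bigl(\frac{\log\log n}{\log n\,\log(2r)}\Bigr)\OPT.
\]
There is also one that obtains $\Omega\bigl(1/(\log n\,\log(2r))\bigr)\OPT$
against an almighty adversary.
\end{theorem}

\begin{proof}
Let $M:=\lceil\log_2(4r)\rceil$ and $\tau_j:=2^{1-j}\OPT$ for
$0\leq j\leq M$. Let $m_j$ be the expected size of a largest feasible set of
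elements with $X_e\geq\tau_j$, and put
$\Delta:=\sum_e\E[X_e\mathbf 1[X_e\geq\tau_0]]$. Values below $\tau_M$
contribute at most $r\tau_M\leq\OPT/2$ to the prophet. Hence
\[
\frac{\OPT}2\leq\Delta+2\sum_{j=1}^M\tau_jm_j.
\]
Suppose that $\Delta\geq\OPT/4$, and use the threshold $\tau_0$ with
$\cG=\cF$. By Markov's inequality, no element is active with probability at
least $\frac12$. An element is accepted whenever it is the only active one, so
the algorithm obtains at least $\Delta/2$, even against an almighty adversary.

Otherwise, some $j\geq1$ has $\tau_jm_j\geq\OPT/(8M)$. Use the threshold
$\tau_j$ and apply Lemma~\ref{lem:binary} to the elements that can be active.
Every accepted element is worth at least $\tau_j$.
\end{proof}

\section{An Almost Non-Adaptive Algorithm for Intersections of Partition Matroids}
\label{sec:hypergraph}

In this section $q\geq3$, the elements of $U$ are the edges of a hypergraph,
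and every edge has between $1$ and $q$ vertices. Parallel edges are allowed.
The family $\cF$ consists of the matchings, and $V(S)$ denotes the set of
vertices covered by $S$. An intersection of $q$ unit-capacity partition
matroids has this form, with one vertex for each part.

We first consider equal values, then widely separated values, and finally
arbitrary distributions. Until the last subsection, $x\in(0,1]^U$ is fixed,
$Q$ is the active set, and $O\subseteq Q$ is an arbitrary random matching,
which plays the role of the prophet's solution.

\begin{definition}[Stationary matching]
A random matching $S$ is \emph{stationary} if, for every set $T$ and every
$e\notin T$,
\[
\Pr[S=T\cup\{e\}]\leq\frac{x_e}{\sqrt q}\,\Pr[S=T].
\]
\end{definition}

The stationary laws form a polytope, which contains the point mass on
$\emptyset$. The spare factor $\sqrt q$ will pay for conflicts between edges
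of different values.

\subsection{Recombining Matchings}

\begin{lemma}[Decoupling]
\label{lem:decouple}
Let $B_1,\ldots,B_p$, with $p\geq2$, be jointly distributed matchings that are
pairwise vertex-disjoint. Let $s_i:=\E|B_i|>0$ and $t:=\sum_is_i$. There is a
pairwise vertex-disjoint coupling of the same $p$ laws in which, for
every~$i$,
\[
\MI(B_i;B_{-i})\leq q\,s_i\ln\frac{\eu t}{s_i},
\qquad\text{where }B_{-i}:=(B_j)_{j\neq i}.
\]
\end{lemma}

\begin{proof}
Choose a pairwise vertex-disjoint coupling of maximum joint entropy. Fix $i$
and let $\rho:=s_i/t$. Form a random vertex set $Z$ that contains $V(B_i)$,
avoids $V(B_j)$ for all $j\neq i$, and contains each remaining vertex
independently with probability $\rho$. Comparing the conditional law of $Z$
with the product law of density $\rho$ gives
\[
\MI(B_i;Z)\leq\MI(B_1,\ldots,B_p;Z)
\leq qs_i\ln\frac1\rho+q(t-s_i)\ln\frac1{1-\rho}
\leq qs_i\ln\frac{\eu t}{s_i}.
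\]
Given $Z$, draw $B_i'$ and $B_{-i}'$ independently from the conditional laws
of $B_i$ and $B_{-i}$. The first lies inside $Z$ and the second outside, so
this is again a pairwise vertex-disjoint coupling. By data processing,
$\MI(B_i';B_{-i}')\leq\MI(B_i;Z)$. The laws of $B_i$ and of $B_{-i}$ are
unchanged, so maximality of the joint entropy gives
$\MI(B_i;B_{-i})\leq\MI(B_i';B_{-i}')$.
\end{proof}

\begin{lemma}[Large stationary matchings]
\label{lem:stationary}
Let $m:=\E|O|$. There is a stationary matching $S$ with
\[
\E|S|\geq\frac{\ln q}{80q}\,m.
\]
\end{lemma}

\begin{proof}
Assume $m>0$, and let $k:=m\ln q/(40q)$ and $b:=x/\sqrt q$. Suppose that there
is a $(\mathbf 1,b,k)$-rich family $\cG$. Draw $S\in\cG$ with probability
proportional to $\prod_{e\in S}b_e$. This matching is stationary, and
$\Pr[e\in S]=b_e\Pr[e\in A_\cG(S)]$. Hence
$2\E|S|=\E\bigl[|S|+b(A_\cG(S))\bigr]>k$, as required.

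We may therefore assume that Lemma~\ref{lem:prune} provides fingerprints with
$|J|\leq k$ and $x(C(J))\leq k\sqrt q$. We derive a contradiction in three
steps.

\medskip\noindent\emph{Step 1: an entropy bound.}
For a random set of edges $B$, define
\[
h(B):=H(B)+\E\sum_{e\in B}\ln x_e.
\]
Let $S$ be a random matching and $B$ a random subset of $S$. Let $Y$ be a
random variable that determines $S\setminus B$, and put $K:=J(S)\cap B$. We
claim that, for every $\theta>0$,
\begin{equation}
\label{eq:entropy}
h(B)-h(K)\leq\MI(B;Y)-\E|B\setminus K|\,\ln\theta+\theta k\sqrt q.
\end{equation}
Indeed, property~(iii) gives $J(S)=J((S\setminus B)\cup K)$. So $Y$ and $K$
determine the container of $S$, which contains $B\setminus K$. We have
\[
H(B)-\MI(B;Y)=H(B\mid Y)\leq H(K)+H(B\setminus K\mid Y,K).
\]
Applying~\eqref{eq:gibbs} to the last term, with $w=\theta x$,
proves~\eqref{eq:entropy}.

\medskip\noindent\emph{Step 2: extracting blocks.}
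Let $\psi(s):=8q\sqrt{ks}$. We construct disjoint random subsets
$B_1,B_2,\ldots$ of $O$, with $s_i:=\E|B_i|$, and stop as soon as
$\sum_is_i\geq4k$. Given $B_1,\ldots,B_{i-1}$, let
$O':=O\setminus\bigcup_{j<i}B_j$. Among all random subsets $B\subseteq O'$
with $\E|B|\leq k$, let $B_i$ maximize
\[
h(B)-\psi(\E|B|).
\]
The maximum is over a compact set of conditional laws, so it is attained.

We check that the process stops. Since $O'\subseteq Q$, we have
$\Pr[O'=T]\leq\prod_{e\in T}x_e$ for every $T$, and hence $h(O')\geq0$. Also
$\E|O'|\geq m-4k$ and $5k\leq m/2$. Apply~\eqref{eq:entropy} with $S=B=O'$,
constant $Y$, and $\theta=\sqrt q$. This gives
\[
h(J(O'))\geq(m-5k)\frac{\ln q}2-kq\geq9kq.
\]
The set $J(O')$ is a candidate for $B_i$, and $\psi(k)=8kq$. Thus
$H(B_i)\geq h(B_i)\geq kq$. As $U$ is finite, this bounds $s_i$ below by a
positive number that does not depend on $i$. So the process stops, with at
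least four blocks and with $t:=\sum_is_i\in[4k,5k]$.

\medskip\noindent\emph{Step 3: recombining the blocks.}
Couple the blocks as in Lemma~\ref{lem:decouple}, and let $S$ be their union,
which is a matching. Since $|J(S)|\leq k\leq t/4$, there is an index $i$ for
which $K:=J(S)\cap B_i$ satisfies $\E|K|\leq s_i/4$. Write $s:=s_i$ and
$z:=k/s\geq1$.

Using the conditional law of $K$ given $B_i$, we can realize $K$ as a subset
of the original block. It was therefore a candidate when $B_i$ was chosen, and
\[
h(B_i)-h(K)\geq\psi(s)-\psi(s/4)=4qs\sqrt z.
\]
On the other hand, apply~\eqref{eq:entropy} with $B=B_i$, $Y=B_{-i}$, and
$\theta=1/(z\sqrt q)$. Together with Lemma~\ref{lem:decouple}, it gives
\[
\begin{aligned}
h(B_i)-h(K)
&\leq qs\ln(5\eu z)+s\ln(z\sqrt q)+s\\
&\leq qs\bigl(\ln(5\eu)+1+2\ln z\bigr)
<4qs\sqrt z.
\end{aligned}
\]
Here we used $1+\frac12\ln q\leq q$, then $\ln(5\eu)+1<4$ and
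$\ln z\leq2(\sqrt z-1)$. The two bounds contradict each other.
\end{proof}

We also need the stationary matching to use each vertex rarely. Put
\[
\beta:=\frac{\ln q}{160q}.
\]

\begin{lemma}[Bounded loads]
\label{lem:loads}
There is a stationary matching $S$ with $\E|S|=\beta\,\E|O|$ such that, for
every vertex $u$,
\[
\Pr[u\in V(S)]\leq2\beta\Pr[u\in V(O)].
\]
\end{lemma}

\begin{proof}
Assume $m:=\E|O|>0$. The stationary laws with $\E|S|=\beta m$ form a polytope.
By the minimax theorem, it suffices to find, for each nonnegative vector
$\varphi$ on the vertices, a law in this polytope with
\[
\E[\varphi(V(S))]\leq2\beta\Phi,
\qquad\text{where }\Phi:=\E[\varphi(V(O))].
\]
Let $U'$ be the set of edges $e$ with $\sum_{u\in e}\varphi_u\leq2\Phi/m$. By
Markov's inequality, $\E|O\cap U'|\geq m/2$. Lemma~\ref{lem:stationary},
applied to $U'$ and $O\cap U'$, gives a stationary matching inside $U'$ of
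expected size at least $\beta m$. Mix its law with the point mass on
$\emptyset$ so that the expected size is exactly $\beta m$. Then
$\E[\varphi(V(S))]\leq\beta m\cdot2\Phi/m=2\beta\Phi$.
\end{proof}

\subsection{Separated Values}

\begin{lemma}
\label{lem:separated}
Let $(x,v)$ be a Bernoulli instance in which any two distinct values $v_e$
differ by a factor of at least $\ln q$. Let $\Gamma:=\beta\,\E[v(O)]>0$. Then
$\cF$ has a $(v,y,\Gamma/4)$-rich subfamily.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:loads} separately to the edges of each value, with the
corresponding part of $O$. Draw the resulting stationary matchings
independently, and call the edges of their union $T$ \emph{candidates}. Then
$\E[v(T)]=\Gamma$. Since $O$ is a matching, the expected number of candidates
at any vertex is at most $2\beta$.

For an edge $e$, let $N(e)$ be the set of candidates that meet $e$ and have
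value smaller than $v_e$. This set is independent of the event $e\in T$, and
\[
\E|N(e)|\leq2\beta q=\frac{\ln q}{80}.
\]
Call a candidate \emph{blocked} if it lies in $N(e)$ for some candidate $e$.
Every member of $N(e)$ has value at most $v_e/\ln q$, so the blocked
candidates have expected value at most $\Gamma/80$. Call $e$ \emph{crowded} if
$|N(e)|>\frac12\log_2q$. By Markov's inequality, the crowded candidates have
expected value at most $\Gamma/40$.

Toss an independent fair coin for every edge, and let $S$ be the set of
unblocked candidates whose coins show heads. This is a matching: candidates of
equal value are disjoint, and of two intersecting candidates the one of
smaller value is blocked. The uncrowded members of $S$ have expected value at
least
\begin{equation}
\label{eq:uncrowded}
\frac12\Bigl(\Gamma-\frac\Gamma{80}-\frac\Gamma{40}\Bigr)>\frac\Gamma4.
\end{equation}

Suppose that there is no rich subfamily, and take the fingerprints of
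Lemma~\ref{lem:prune}. Let $E_e$ be the event that $e\in S\setminus J(S)$ and
$e$ is not crowded. We claim that
\begin{equation}
\label{eq:switch}
\Pr[E_e]\leq x_e\Pr[e\in C(J(S))].
\end{equation}
An outcome $\omega$ consists of $T$ and all the coins. For $\omega\in E_e$,
obtain $\omega'$ by removing $e$ from $T$ and turning every coin in $N(e)$ to
tails. The members of $N(e)$ are blocked in $\omega$ and show tails in
$\omega'$. No other candidate is affected. Hence
$S(\omega')=S(\omega)\setminus\{e\}$. By~(iii), the two matchings have the
same fingerprint, and by~(i), its container includes $e$. Thus $\omega'$
belongs to the event on the right of~\eqref{eq:switch}.

By stationarity, $\Pr[\omega]\leq(x_e/\sqrt q)\Pr[\omega']$. The set $N(e)$ is
the same in both outcomes, so $\omega$ is determined by $\omega'$ and the
original coins on $N(e)$. Each $\omega'$ therefore has at most
$2^{|N(e)|}\leq\sqrt q$ preimages. This proves~\eqref{eq:switch}.

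By~\eqref{eq:switch} and~(ii), the uncrowded members of $S$ have expected
value at most
\[
\E[v(J(S))]+\sum_{e\in U}v_e\Pr[E_e]
\leq\E\bigl[v(J(S))+y(C(J(S)))\bigr]\leq\frac\Gamma4.
\]
This contradicts~\eqref{eq:uncrowded}.
\end{proof}

\subsection{The Algorithm}

It remains to choose the thresholds. Either rare high values already give the
desired guarantee, or the relevant values of each edge lie within a factor
$\ln q$ of one another.

\begin{theorem}
\label{thm:hypergraph}
Let $q\geq3$ and $M:=\lceil\log_2\ln q\rceil+1$. For matchings in a hypergraph
with edges of size at most $q$, and arbitrary independent values, there is an
almost non-adaptive algorithm such that, in every order,
\[
\E[\ALG]\geq\frac{\ln q}{5120\,qM}\,\OPT
=\Omega\Bigl(\frac{\log q}{q\log\log q}\Bigr)\OPT.
\]
In particular, this holds for intersections of $q$ unit-capacity partition
matroids.
\end{theorem}

\begin{proof}
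Let $O^*$ be the prophet's matching, let $z_e:=\Pr[e\in O^*]$, and discard the
edges with $z_e=0$. The sum of $z_e$ over the edges at any vertex is at most
one. Put $\Lambda:=\ln q>1$ and
\[
\Delta:=\sum_{e\in U}R_e(z_e/\Lambda).
\]

\noindent\emph{Case 1: $\Delta\geq\OPT/4$.}
Set the threshold of $e$ at its top $z_e/(2q)$-quantile, and let $\cG=\cF$.
With probability at least $\frac12$, independently of $X_e$, no other edge
meeting $e$ is active. By concavity of $R_e$,
\[
\E[\ALG]\geq\frac12\sum_{e\in U}R_e\Bigl(\frac{z_e}{2q}\Bigr)
\geq\frac{\Lambda\Delta}{4q}\geq\frac{\ln q}{16q}\,\OPT.
\]

\noindent\emph{Case 2: $\Delta<\OPT/4$.}
Choose $t_e$ with $\Pr[X_e>t_e]\leq z_e/\Lambda\leq\Pr[X_e\geq t_e]$. Values
above $t_e$ contribute at most $R_e(z_e/\Lambda)$ to the prophet's gain from
$e$. Values at most $t_e/\Lambda$ contribute at most
$z_et_e/\Lambda\leq R_e(z_e/\Lambda)$. Hence the prophet gains at least
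$\OPT/2$ from edges with $X_e\in(t_e/\Lambda,t_e]$. Discard the edges with
$t_e=0$.

For each remaining edge, $(t_e/\Lambda,t_e]$ is covered by the intervals
$[2^c,2^{c+1})$ for the $M$ consecutive integers $c$ ending at
$\lfloor\log_2t_e\rfloor$. These integers include exactly one from each
residue class modulo $M$. By averaging, we can choose one residue for all
edges so that the corresponding intervals $[v_e,2v_e)$ account for at least
$\OPT/(2M)$ of the prophet's value. Then
\[
O:=\{e\in O^*:v_e\leq X_e<2v_e\}
\qquad\text{satisfies}\qquad
\E[v(O)]\geq\frac{\OPT}{4M}.
\]
Use the thresholds $\tau_e:=v_e$. They realize $(x,v)$ with
$x_e:=\Pr[X_e\geq v_e]>0$, and $O$ consists of active edges. Distinct values
$v_e$ differ by a factor of at least $2^M\geq\ln q$. Let $\cG$ be the family
given by Lemma~\ref{lem:separated}. By Lemma~\ref{lem:greedy},
\[
\E[\ALG]\geq\frac{\beta\,\E[v(O)]}8\geq\frac{\ln q}{5120\,qM}\,\OPT.
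\qedhere
\]
\end{proof}

\begin{remark}
The factor $\log\log q$ is lost only in the choice of a residue class. For
zero-one values, and more generally for Bernoulli values separated as in
Lemma~\ref{lem:separated}, that lemma and Lemma~\ref{lem:greedy} give the
ratio $\ln q/(1280q)$ directly.
\end{remark}

\end{document}
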